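\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\uM}{\underline{M}}
\newcommand{\eJ}{e_{\mathrm{Jel}}}
\newcommand{\step}[1]{\medskip\noindent\textit{\textbf{Step #1.}}}
\DeclareMathOperator{\dive}{div}
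\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The droplet phase, uniformly in the mass]{The droplet phase of a confined nonlocal isoperimetric problem, uniformly in the mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the minimizers of the sharp interface Ohta--Kawasaki energy with a confinement term on the three-dimensional torus, throughout the dilute regime and with no bound on the number of droplets. A single small parameter $\eps$ measures the ratio of droplet size to droplet spacing. We prove that every component of every minimizer is a ball up to a relative error $O(\eps^3)$ in $C^2$, that the components are separated by at least $c/\eps$ times their size, and that their masses agree up to $O(\eps)$. The energy equals that of a Coulomb gas of identical charges up to $O(\eps^2)$ per droplet. For fixed total mass we obtain the exact number of droplets and the shift of each splitting threshold caused by the confinement. Without confinement we obtain the optimal order of the remainder in the low density expansion of Frank, Lewin and Seiringer, who left open the problem of finding any explicit lower bound for it.
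\end{abstract}

\maketitle

\section{Introduction}

We study global minimizers of a nonlocal isoperimetric energy with confinement when one of the two phases is dilute. The energy models a diblock copolymer whose minority phase is attracted by a fixed distribution of nanoparticles. Alama, Bronsard, Choksi and Topaloglu \cite{ABCT} analyzed it in the case where that phase forms a bounded number of droplets. Our aim is to describe each droplet of each minimizer, with constants that do not depend on how many droplets there are.

Let $\T^3=\R^3/\mathbb Z^3$, and let $G$ be the solution of $-\Delta G=\delta_0-1$ on $\T^3$ with mean zero. Near the origin $G=\Gamma+g$, where $\Gamma(x)=1/(4\pi|x|)$ and $g$ is smooth and even. Given $\eta>0$, a mass $M>0$ and a density $\rho$, we minimize
\begin{equation}\label{eq:energy}
\E_\eta(v)=\eta\int_{\T^3}|\nabla v|+\eta\int_{\T^3}\!\int_{\T^3}G(x-y)v(x)v(y)\,dx\,dy-\int_{\T^3}\rho\,v\,dx
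\end{equation}
over $v\in BV(\T^3;\{0,\eta^{-3}\})$ with $\int v=M$. Minimizers exist by the direct method if $M\eta^3<1$. The densities considered in \cite{ABCT} satisfy the following hypothesis.
\begin{itemize}
\item[(H)] $\rho\in C(\T^3)$ attains its maximum only at $0$, is $C^2$ near $0$, and the quadratic form $q(x)=-\frac12\nabla^2\rho(0)x\cdot x$ is positive definite.
\end{itemize}
The main theorem of \cite{ABCT} concerns a fixed $M$. It states that, along a subsequence $\eta\to0$, minimizers are close in $L^1$ to a finite union of rescaled minimizers of the liquid drop problem
\[
e_0(m)=\inf\{\cG(F):F\subset\R^3,\ |F|=m\},\qquad \cG(F)=P(F)+\int_F\!\int_F\Gamma(x-y)\,dx\,dy ,
\]
where $P$ is the perimeter. If $e_0(M)$ is attained, there is one droplet, within $O(\eta^{1/2})$ of the origin. Otherwise there are several, at distances of order $\eta^{1/3}$, and the energy is computed up to $o(\eta^{2/3})$. The number, masses and shapes of the droplets are not determined there.

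\subsection*{Droplets and their spacing}
A ball of volume $m$ has energy
\[
f(m)=(36\pi)^{1/3}\Big(m^{2/3}+\frac{m^{5/3}}{10\pi}\Big).
\]
The function $f$ is strictly convex for $m>2\pi$, and $f(m)/m$ is smallest at $m=5\pi$. For $k\geq1$ we have
\begin{equation}\label{eq:threshold}
(k+1)f\Big(\frac S{k+1}\Big)-kf\Big(\frac Sk\Big)=\beta_k(S)\,(M_k-S),
\end{equation}
where
\[
M_k=10\pi\,\frac{(k+1)^{1/3}-k^{1/3}}{k^{-2/3}-(k+1)^{-2/3}},\qquad
\beta_k(S)=\frac{(36\pi)^{1/3}S^{2/3}}{10\pi}\big(k^{-2/3}-(k+1)^{-2/3}\big).
\]
We put $M_0=0$. Cauchy's mean value theorem gives $5\pi k<M_k<5\pi(k+1)$ for $k\geq1$, and $M_1=7.02\ldots\pi$. The liquid drop problem was recently solved in the preprint \cite{CG}. After a dilation by $(2\pi)^{1/3}$, Theorem 1.1 there reads as follows.

\begin{theorem}[Chodosh--Gianocca]\label{thm:CG}
For $0<m\leq M_1$ the minimizers of $e_0(m)$ are exactly the balls of volume $m$. For $m>M_1$ there is no minimizer.
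\end{theorem}

To find the natural small parameter when $M$ is large, discard the perimeter in \eqref{eq:energy}. What remains is minimized by the \emph{equilibrium measure} $\nu$, the unique minimizer of
\[
\eta\iint G(x-y)\,d\nu(x)\,d\nu(y)-\int\rho\,d\nu
\]
among nonnegative measures of mass $M$. In the interior of its support, $\nu$ has density $M-\Delta\rho/(2\eta)$. Droplets with mass of order one, distributed according to $\nu$, should thus be spaced by at least a multiple of $d$, where
\begin{equation}\label{eq:eps}
d=\frac\eta\eps,\qquad \eps^3=(1+M)\eta^3+\eta^2\|\nabla^2\rho\|_{L^\infty}.
\end{equation}
So $\eps$ is the ratio of size to spacing, and $\eps^3$ bounds the local volume fraction. Treating the droplets as spherical charges $m_i$ at points $y_i$ leads to the energy
\[
\sH(\mathbf m,\mathbf y)=\sum_i\big[f(m_i)+\eta g(0)m_i^2-m_i\rho(y_i)\big]+\eta\sum_{i\neq j}m_im_jG(y_i-y_j).
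\]
Let $\sh_k$ be its minimum over $\mathbf y\in(\T^3)^k$ when all $k$ masses equal $M/k$. We use it for $k$ in the set
\[
\cN(M)=\{k\geq1:\ M/k\leq8\pi,\ \text{and }M/k\geq3\pi\text{ if }k\geq2\}.
\]
Our main result says that this picture is accurate as soon as $\eps$ is small.

\begin{theorem}\label{thm:main}
Fix $\uM\in(0,1]$. There are $\eps_0,c,C>0$, depending only on $\uM$, with the following property. Let $\eta>0$, $M\geq\uM$ and $\rho\in C^{1,1}(\T^3)$ satisfy $\eps\leq\eps_0$, and let $v=\eta^{-3}\chi_A$ minimize $\E_\eta$. Then, up to a null set, $A$ is open and has finitely many components $A_1,\dots,A_n$. Their masses $m_i=\eta^{-3}|A_i|=\frac{4\pi}3r_i^3$ and barycenters $x_i$ satisfy:
\begin{itemize}
\item[(i)] $\partial A_i=\{x_i+\eta r_i(1+\varphi_i(\omega))\omega:\omega\in\Sp\}$ with $\|\varphi_i\|_{C^2(\Sp)}\leq C\eps^3$.
\item[(ii)] $|x_i-x_j|\geq cd$ for $i\neq j$.
\item[(iii)] $n\in\cN(M)$, $|m_i-M/n|\leq C\eps$, and
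\[
M_{n-1}-CM\eps\leq M\leq M_n+CM\eps .
\]
In particular $|m_i-5\pi|\leq C(\eps+1/M)$.
\item[(iv)] $|\E_\eta(v)-\sH(\mathbf m,\mathbf x)|\leq CM\eps^3$, and
\[
\sh_n-CM\eps^2\leq\E_\eta(v)\leq\min_{k\in\cN(M)}\sh_k+CM\eps^3 .
\]
\item[(v)] If $\zeta\in C^2(\T^3)$ is supported in a ball of radius $R\geq d$, then
\[
\Big|\int\zeta\,v\,dx-\int\zeta\,d\nu\Big|\leq C\,\frac Rd\;R^2\|\Delta\zeta\|_{L^\infty}.
\]
\end{itemize}
\end{theorem}

For a given $\rho\in C^{1,1}$ and small $\eta$, the theorem covers all masses $\uM\leq M\leq c\eta^{-3}$, that is, everything from one droplet to a fixed positive volume fraction. No assumption is made on the maxima of $\rho$. In (v), a ball of radius $R$ can hold about $(R/d)^3$ droplets, so the estimate is informative down to a fixed multiple of the spacing.

Under (H) we can be more explicit. Let $F_k(M)$ be the minimum over $\mathbf p\in(\R^3)^k$ of
\[
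\F_k(\mathbf p)=\frac Mk\sum_iq(p_i)+\frac{M^2}{k^2}\sum_{i\neq j}\Gamma(p_i-p_j).
\]

\begin{theorem}\label{thm:confined}
Assume {\rm(H)}.
\begin{itemize}
\item[(a)] Let $\eta$ be small and $\uM\leq M\leq c/\eta$. Then every minimizer is supported in $B_{C(M\eta)^{1/3}}(0)$ and satisfies {\rm(i)--(v)} with $\eps=\eta^{2/3}$ and $d=\eta^{1/3}$. Here the constants depend on $\rho$ and $\uM$.
\item[(b)] Fix $M$, and let $n$ be such that $M_{n-1}<M\leq M_n$. For all small $\eta$, every minimizer has exactly $n$ droplets. As $\eta\to0$, the distance from $\eta^{-1/3}\mathbf x$ to the set of minimizers of $\F_n$ tends to zero, and
\[
\min\E_\eta=nf(M/n)-M\rho(0)+\eta^{2/3}F_n(M)+o(\eta^{2/3}).
\]
If $\rho$ is $C^4$ near $0$ and $\nabla^3\rho(0)=0$, the remainder is $\eta g(0)M^2+O(\eta^{4/3})$. If $n=1$, then $x_1=o(\eta)$, and $x_1=O(\eta^2)$ when $\rho$ is $C^3$ near $0$.
\item[(c)] For $n\geq1$, the number $t_n=[F_{n+1}(M_n)-F_n(M_n)]/\beta_n(M_n)$ is positive. Let $M=M_n+t\eta^{2/3}$ with $t$ fixed and $\eta$ small. Then every minimizer has $n$ droplets if $t<t_n$, and $n+1$ droplets if $t>t_n$.
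\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} is also new for $\rho=0$, where \eqref{eq:energy} is the liquid drop model with a neutralizing background. Let $e(\vartheta)$ be its ground state energy per unit volume at volume fraction $\vartheta$, and let $\eJ<0$ be the Jellium energy; the definitions are recalled in the Appendix. Frank, Lewin and Seiringer \cite[Theorem 2]{FLS} expanded $e(\vartheta)$ to two terms with a remainder $o(\vartheta^{4/3})$. They state as an open problem to bound the error explicitly in the lower bound. We find the exact order of the remainder.

\begin{corollary}\label{cor:FLS}
There are $c,C>0$ such that for all small $\vartheta>0$,
\[
-C\vartheta^{5/3}\leq e(\vartheta)-3\Big(\frac{9\pi}5\Big)^{1/3}\vartheta-\Big(\frac52\Big)^{2/3}\eJ\,\vartheta^{4/3}\leq-c\,\vartheta^{5/3}.
\]
\end{corollary}

\begin{remark}
The orders in (i) and (ii) cannot be improved in general; see Remark~\ref{rem:sharp}. The constant $\eps_0$ comes from a compactness argument and is not explicit. We do not prove that the droplets form a lattice.
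\end{remark}

The analysis of \cite{ABCT} builds on that of Choksi and Peletier \cite{CP} for $\rho=0$ and fixed $M$; see \cite{ABCT2} for a related problem in $\R^3$. For fixed $M$ away from the thresholds $M_k$, the limiting number, masses and shapes of the droplets can be deduced by combining \cite{ABCT} with Theorem~\ref{thm:CG} and a study of $f$. What is new here is the uniformity in $M$, the rates, and the behavior at the thresholds. Cicalese and Spadaro \cite{CS} proved quantitative sphericity for a single droplet of small mass. Stability of the ball in $\R^3$ is treated in \cite{BC} and, up to $M_1$, in \cite{GZ}.

Less is known when the number of droplets is unbounded. The closest work is that of Kn\"upfer, Muratov and Novaga \cite{KMN}, for $\rho=0$ and $M\sim1/\eta$. They bound the potential and the size of each component, and show that most components are nearly optimal. At fixed volume fraction, the results of \cite{ACO,EFK,FLS} concern the energy and its distribution on large scales. In two dimensions, for a screened interaction and vanishing volume fraction, Muratov \cite{Mu} proved that all droplets are nearly equal disks. Rigidity estimates related to (v) are known for point charges \cite{PR,AS}.

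Energy expansions with an error proportional to $M$ cannot detect a single bad droplet, so our argument is local. The total potential is almost superharmonic. Hence its minimum point lies in a large empty ball, into which any piece of the minimizer can be moved. For point charges this is Lieb's separation argument (see \cite[Lemma 25]{Le}), and insertion of a droplet at an extremum of the potential also appears in \cite{Mu}. We use it first to obtain regularity independent of $M$ and $\eta$, then to show that every local limit minimizes $e_0$, and finally to separate the droplets. A second difficulty is that mass differences of size $\eps$ can add up over long distances, so the masses cannot simply be replaced by their mean in $\sH$. We move the excess charges and then round them, using the concavity argument behind Lieb's variational principle \cite{Li} and pipage rounding \cite{AgSv}.

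Section~\ref{sec:conc} shows that all components are close to balls. Section~\ref{sec:reg} makes this quantitative and proves (i)--(iii). The energy bounds and (v) are proved in Section~\ref{sec:bounds}, Theorem~\ref{thm:confined} in Section~\ref{sec:conf}, and Corollary~\ref{cor:FLS} in the Appendix.

\section{The concentration structure of minimizers}\label{sec:conc}

In Sections~\ref{sec:conc}--\ref{sec:bounds} we assume the hypotheses of Theorem~\ref{thm:main}. Constants depend only on $\uM$, and $\eps_0$ is decreased finitely many times. We dilate by $1/\eta$ and express all points, including the $x_i$ and the arguments of $\sH$, in the new variables. Put
\[
L=1/\eta,\quad\ell=1/\eps\leq L,\quad\T_L=\R^3/L\mathbb Z^3,\quad G_L(x)=\eta G(\eta x),\quad V(x)=-\rho(\eta x).
\]
We write $|x|$ for the distance to $0$ in $\T_L$, and $g_L=G_L-\Gamma$ in $B_{L/2}$. Then
\begin{equation}\label{eq:green}
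\begin{gathered}
\Big|G_L(x)-\frac1{4\pi|x|}\Big|\leq\frac CL,\qquad|\nabla^4G_L(x)|\leq\frac C{|x|^5},\\
|\nabla g_L(x)|\leq\frac{C|x|}{L^3},\qquad|\nabla^2V|\leq\eps^3 .
\end{gathered}
\end{equation}
Let $\cD(\sigma,\tau)=\iint G_L(x-y)\sigma(x)\tau(y)\,dx\,dy$ and $\cD(\sigma)=\cD(\sigma,\sigma)$, with sets standing for their characteristic functions. The same form with kernel $\Gamma$ on $\R^3$ is denoted by $\cD_0$. Since $|G_L(x)|\leq C/|x|$,
\begin{equation}\label{eq:D}
\cD(\sigma)\leq C\|\sigma\|_{L^1}^{5/3}\qquad\text{if }|\sigma|\leq1.
\end{equation}
The set $\Om=A/\eta$ minimizes
\[
J(E)=P(E)+\cD(E)+\int_EV
\]
among sets $E\subset\T_L$ of volume $M$, and $J(\Om)=\E_\eta(v)$.

For a nonnegative measure $\mu$ of mass at most $M$, define the normalized potential
\[
u_\mu=V+2G_L*\mu-\min_{\T_L}\,(V+2G_L*\mu)\geq0 .
\]
By \eqref{eq:eps} it satisfies
\begin{equation}\label{eq:pde}
-\Delta u_\mu=2\mu-b,\qquad|b|\leq2ML^{-3}+|\Delta V|\leq3\eps^3 .
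\end{equation}
We write $u=u_\Om$ and fix a point $z$ with $u(z)=0$. If $|E|=M$ and $\sigma=\chi_E-\chi_\Om$, minimality reads
\begin{equation}\label{eq:compare}
0\leq J(E)-J(\Om)=P(E)-P(\Om)+\int u\,\sigma+\cD(\sigma).
\end{equation}

\begin{lemma}\label{lem:mean}
For $x\in\T_L$ and $0<R\leq L/2$,
\begin{equation}\label{eq:mean}
\fint_{\partial B_R(x)}u_\mu+2\int_{B_R(x)}\Big(\Gamma(y-x)-\frac1{4\pi R}\Big)d\mu(y)\leq u_\mu(x)+\frac{\eps^3R^2}2 .
\end{equation}
Consequently, for $R\leq L/4$,
\begin{equation}\label{eq:mean2}
\fint_{B_R(x)}u_\mu\leq u_\mu(x)+\eps^3R^2,\qquad\mu(B_R(x))\leq4\pi R\,\big(u_\mu(x)+2\eps^3R^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:mean} is Green's formula for \eqref{eq:pde}, because $\int_{B_R}(\Gamma-\frac1{4\pi R})=R^2/6$. Both terms on its left are nonnegative. Average the first over radii, and use the second with radius $2R$.
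\end{proof}

We also use the Harnack and gradient estimates \cite{GT} in the following form. If $w\geq0$ and $|\Delta w|\leq K$ in $B_{2R}$, then
\begin{equation}\label{eq:harnack}
\sup_{B_R}\,(w+R|\nabla w|)\leq C\big(\inf_{B_R}w+KR^2\big).
\end{equation}

The goal of this section is a qualitative description of all components of $\Om$.

\begin{lemma}\label{lem:conc}
Let $\delta>0$. If $\eps$ is small enough, depending on $\delta$ and $\uM$, then $\Om$ is equivalent to an open set with finitely many components $\Om_i$, at mutual distances at least $1/\delta$. Their volumes satisfy $c\leq m_i\leq M_1+\delta$. Moreover
\[
\partial\Om_i=\{x_i+r_i(1+\varphi_i(\omega))\omega:\omega\in\Sp\},\qquad\|\varphi_i\|_{C^{1,1/4}}\leq\delta,
\]
where $x_i$ is the barycenter and $m_i=\frac{4\pi}3r_i^3$.
\end{lemma}

It rests on estimates that are uniform in the size of the system. We write $\overline\Om$ for the support of $\chi_\Om$.

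\begin{lemma}\label{lem:unif}
There are constants $r_0\in(0,\frac14)$ and $\Lambda>0$ such that:
\begin{itemize}
\item[(a)] $P(\Om;B_1(x))\leq C$ for all $x$, and $|\Om\cap B_r(x)|\geq cr^3$ for $x\in\overline\Om$ and $r\leq r_0$.
\item[(b)] $u+|\nabla u|\leq CR^2$ on $B_R(x)$, for $x\in\overline\Om$ and $1\leq R\leq L/4$.
\item[(c)] $\Om$ is a $(\Lambda,r_0)$-minimizer of perimeter, that is, $P(\Om)\leq P(E)+\Lambda|E\triangle\Om|$ whenever $E\triangle\Om\Subset B_{r_0}(x)$ for some $x$.
\end{itemize}
\end{lemma}

We note a consequence of (a). There is $c_0\in(0,\frac18)$ such that, whenever $\Om'\subset\Om$ satisfies the density bound in (a),
\begin{equation}\label{eq:void}
u_{\Om'}(x)\leq\eps^2\quad\Longrightarrow\quad\dist(x,\Om')\geq c_0\ell .
\end{equation}
Indeed, \eqref{eq:mean2} gives $|\Om'\cap B_{2c_0\ell}(x)|\leq8\pi c_0\eps+64\pi c_0^3$, which is less than $cr_0^3$ if $c_0$ is small. In particular $\dist(z,\Om)\geq c_0\ell$.

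Part (c) lets us apply the standard regularity theory; see \cite[Chapters 21, 26, 28]{Ma} and \cite[Theorem 4.2]{AFM}.

\begin{proposition}\label{prop:reg}
In dimension three, a $(\Lambda,r_0)$-minimizer is equivalent to an open set with $C^{1,\gamma}$ boundary for all $\gamma<\frac12$. If a uniformly bounded sequence of $(\Lambda,r_0)$-minimizers converges in $L^1$ to a ball, then the boundaries are eventually radial graphs over its boundary, and the graph functions tend to zero in $C^{1,\gamma}$.
\end{proposition}

We prove Lemma~\ref{lem:conc} first and return to Lemma~\ref{lem:unif} afterwards.

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Take any sequence of data with $\eps_k\to0$, minimizers $\Om^k$, and a point in each $\Om^k$, which we translate to the origin. It suffices to show that, along a subsequence, the component containing the origin has the stated properties. Let $u^k$ and $z^k$ be the corresponding potentials and zeros.

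\step{1} An isolated piece. By Lemma~\ref{lem:unif} we may assume that $\Om^k\to\Om^\infty\subset\R^3$ in $L^1_{\rm loc}$ and $u^k\to u^\infty$ locally uniformly. The limit set satisfies the density bound, and $0$ belongs to its support. Letting $k\to\infty$ and then $R\to\infty$ in \eqref{eq:mean}, we get
\begin{equation}\label{eq:limitpot}
2\int_{\Om^\infty}\Gamma(y-x)\,dy\leq u^\infty(x)<\infty\qquad\text{for all }x\in\R^3 .
\end{equation}
If $\overline{\Om^\infty}$ meets the shell $\{4j-1\leq|y|\leq4j+1\}$, then $\Om^\infty\cap\{4j-2<|y|<4j+2\}$ contributes at least $c/j$ to this integral at $x=0$. Since $\sum1/j$ diverges, $\overline{\Om^\infty}$ misses one of the shells. Let $R=4j$ be its middle radius, and put
\[
F=\Om^\infty\cap B_R,\qquad F^k=\Om^k\cap B_R .
\]
By the density bound, $|F|\geq c$, and $\Om^k$ misses $\{R-\frac12\leq|y|\leq R+\frac12\}$ for large $k$. Hence $P(\Om^k)=P(F^k)+P(\Om^k\setminus F^k)$.

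\step{2} The piece is a ball. Let $Z\subset\R^3$ be a bounded set of finite perimeter with $|Z|=|F|$. Let $Z^k=z^k+s_kZ$, where $s_k\to1$ is chosen so that $|Z^k|=|F^k|$. By \eqref{eq:void} we have $\dist(Z^k,\Om^k)\to\infty$, and by \eqref{eq:mean2} we have $\int_{Z^k}u^k\to0$. By \eqref{eq:green},
\[
\cD(\chi_{Z^k}-\chi_{F^k})\to\cD_0(Z)+\cD_0(F).
\]
Use \eqref{eq:compare} with $E=(\Om^k\setminus F^k)\cup Z^k$. Lower semicontinuity of the perimeter gives
\[
P(F)+\int_Fu^\infty\leq\cG(Z)+\cD_0(F).
\]
Inserting \eqref{eq:limitpot}, we find
\[
\cG(F)+2\cD_0(F,\Om^\infty\setminus F)\leq\cG(Z).
\]
By truncation and dilation, the infimum of the right side over bounded $Z$ is $e_0(|F|)$. Thus $\Om^\infty=F$, and $F$ attains $e_0(|F|)$. By Theorem~\ref{thm:CG}, $F$ is a ball of volume at most $M_1$.

\step{3} Conclusion. The sets $F^k$ are $(\Lambda,r_0)$-minimizers, and their volumes and barycenters converge to those of $F$. After centering them at their barycenters, Proposition~\ref{prop:reg} gives the required radial graphs. In particular $F^k$ is the component containing the origin. Since $\Om^\infty=F$, the density bound shows that $\dist(F^k,\Om^k\setminus F^k)\to\infty$.
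\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unif}]
We use only \eqref{eq:D}--\eqref{eq:harnack}.

\step{1} Moving a piece to $z$. We claim that
\begin{equation}\label{eq:move}
P(\Om)-P(\Om\setminus F)+\int_Fu\leq C\qquad\text{for all }F\subset\Om\text{ with }|F|\leq5 .
\end{equation}
By \eqref{eq:mean2}, $|\Om\cap B_2(z)|\leq C\eps^3$. So there is $R\leq2$ for which $E=(\Om\setminus F)\cup B_R(z)$ has volume $M$. For this set
\[
P(E)\leq P(\Om\setminus F)+16\pi,\qquad\sigma\leq\chi_{B_2(z)}-\chi_F,\qquad\|\sigma\|_{L^1}\leq10 .
\]
Also $\int_{B_2(z)}u\leq C$. Now \eqref{eq:move} follows from \eqref{eq:compare} and \eqref{eq:D}. The choice $F=\Om\cap B_1(x)$ gives
\begin{equation}\label{eq:local}
P(\Om;B_1(x))+\int_{\Om\cap B_1(x)}u\leq C\qquad\text{for all }x .
\end{equation}

\step{2} Some unit ball contains a definite volume. Let $\theta=\sup_x|\Om\cap B_1(x)|$, and suppose $\theta\leq1$. Tile $\T_L$ by open cubes $Q_j$ of a common side in $[\frac12,1]$. Put $\mu_j=|\Om\cap Q_j|\leq\theta$ and $a_j=\mathcal H^2(\Om^{(1)}\cap\partial Q_j)$, where $\Om^{(1)}$ is the set of density points. Averaging over translations of the grid, we can arrange that $P(\Om;\partial Q_j)=0$ for all $j$ and $\sum a_j\leq12M$.

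The cubes with $a_j\leq24\mu_j$ then contain at least half the volume of $\Om$. Choose a family of them containing a volume between $\uM/2$ and $\uM/2+1$, and let $F$ be the part of $\Om$ in this family. Summing over the family and using the isoperimetric inequality,
\[
P(\Om)-P(\Om\setminus F)\geq\sum_j\big(P(\Om\cap Q_j)-2a_j\big)\geq(\theta^{-1/3}-48)|F| .
\]
By \eqref{eq:move}, $\theta\geq c$. After a translation we thus have $|\Om\cap B_1(0)|\geq c$.

\step{3} Restoring the volume. This is Almgren's volume-fixing argument, with a vector field that gives uniform constants. By \eqref{eq:local}, $\inf_{B_1(0)}u\leq C$. Since $|\Delta u|\leq3$, \eqref{eq:harnack} gives $u\leq CR^2$ on $B_R(0)$ for $1\leq R\leq L/4$. In particular $u(0)\leq C$, so \eqref{eq:mean2} gives
\[
|\Om\cap B_R(0)|\leq CR\qquad\text{for }1\leq R\leq\ell/4 .
\]
Let $\xi\in C_c^\infty(B_1;[0,1])$ equal $1$ on $B_{1/2}$, and for $R\geq2$ put
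\[
X(y)=\xi(y/R)\,\frac y{(1+|y|^2)^{3/2}} .
\]
Then $\dive X\geq3\xi(y/R)(1+|y|^2)^{-5/2}-CR^{-3}\chi_{B_R}$, and hence $\int_\Om\dive X\geq c-CR^{-2}$. Fix $R$, depending only on $\uM$, so that $\int_\Om\dive X\geq2c_1>0$.

Suppose that $E\triangle\Om\Subset B_{r_0}(x)$ and $P(E)\leq P(\Om)+1$. By \eqref{eq:local}, $P(E;B_R(0))\leq C$. If $r_0$ is small, then also $\int_E\dive X\geq c_1$. For small $|t|$, the sets $E_t=(\mathrm{id}+tX)(E)$ satisfy
\[
|E_t|=|E|+t\int_E\dive X+O(t^2),\qquad|P(E_t)-P(E)|+|E_t\triangle E|\leq C|t|;
\]
see \cite[Chapter 17]{Ma}. Decreasing $r_0$, we find $t$ with $|E_t|=M$ and $|t|\leq C|E\triangle\Om|$. The set $E_t\triangle E$ lies in $B_R(0)$, where $u\leq C$. Applying \eqref{eq:compare} and \eqref{eq:D} to $E_t$, we obtain
\begin{equation}\label{eq:quasi}
P(\Om)\leq P(E)+\int u\,(\chi_E-\chi_\Om)+C|E\triangle\Om| .
\end{equation}

\step{4} Conclusion. Let $x\in\overline\Om$ and $h(r)=|\Om\cap B_r(x)|>0$. For $r<r_0<\frac14$, the set $E=\Om\setminus B_r(x)$ is admissible in \eqref{eq:quasi}, and the term containing $u$ is nonpositive. With the isoperimetric inequality this gives $h^{2/3}\leq2h'+Ch$ for almost every $r$. For small $r_0$ the last term can be absorbed, and integration yields $h(r)\geq cr^3$. Together with \eqref{eq:local}, this proves (a).

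It follows from (a) and \eqref{eq:local} that $\inf_{B_1(x)}u\leq C$ for $x\in\overline\Om$. So (b) follows from \eqref{eq:harnack}. Finally, (c) is trivial if $P(E)\geq P(\Om)$, which includes the case where $B_{r_0}(x)$ misses $\overline\Om$. Otherwise it follows from \eqref{eq:quasi} and (b).
\end{proof}

\section{Regularity, separation and masses of the droplets}\label{sec:reg}

From now on the conclusions of Lemma~\ref{lem:conc} hold with a small $\delta$. In particular $r_i^3<5.3$, $m_i<8\pi$, $\Om_i\subset B_2(x_i)$ and $cM\leq n\leq CM$. The potential felt by the $i$th droplet is
\[
w_i=u-2G_L*\chi_{\Om_i}=u_{\Om\setminus\Om_i}+\min w_i .
\]
Suppose that the droplets $\Om_i$, $i\in I$, are replaced by sets $E_i$. Assume that the total volume is preserved and that all components remain at positive distance from one another. With $\sigma_i=\chi_{E_i}-\chi_{\Om_i}$, formula \eqref{eq:compare} becomes
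\begin{equation}\label{eq:replace}
0\leq J(E)-J(\Om)=\sum_{i\in I}T_i+\sum_{i\neq j}\cD(\sigma_i,\sigma_j),
\end{equation}
where
\[
T_i=P(E_i)+\cD(E_i)-P(\Om_i)-\cD(\Om_i)+\int w_i\,\sigma_i .
\]
We allow the index $0$ in $I$, with $\Om_0=\emptyset$, $m_0=0$, $x_0=z$ and $w_0=u$. This accounts for a new droplet placed at $z$. Put $a=c_0\ell/16$.

\begin{lemma}\label{lem:sep}
For $1\leq i\leq n$, the ball $B_{8a}(x_i)$ meets no other droplet. Moreover,
\[
w_i(x_i)\leq\min w_i+C\eps^3,\qquad|\nabla w_i|\leq C\eps^3\ \text{ on }B_3(x_i),\qquad|w_i|\leq C\eps\ \text{ on }B_{3a}(x_i).
\]
\end{lemma}

\begin{proof}
Let $\Om'=\Om\setminus\Om_i$ and $w=u_{\Om'}$. By Lemma~\ref{lem:conc}, $\Om'$ satisfies the density bound. Let $y$ be a zero of $w$. By \eqref{eq:void} we may replace $\Om_i$ by its translate with barycenter $y$. Then \eqref{eq:replace} and \eqref{eq:mean2} give
\[
\int_{\Om_i}w\leq\int_{B_2(y)}w\leq C\eps^3 .
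\]
Hence $w(y')\leq C\eps^3\leq\eps^2$ at some $y'\in\Om_i$. By \eqref{eq:void} again, $\Om'$ misses $B_{c_0\ell}(y')\supset B_{8a}(x_i)$. In this ball $|\Delta w|\leq3\eps^3$, so \eqref{eq:harnack} yields
\[
w+R|\nabla w|\leq C\eps^3R^2\qquad\text{on }B_R(x_i),\quad3\leq R\leq4a .
\]
It remains to show that $|\min w_i|\leq C\eps$. Since $u(z)=0$ and $G_L\geq-C/L$, we have $\min w_i\leq w_i(z)\leq C\eps$. At a point $x\in\partial B_a(x_i)$ we have $w_i(x)\geq-2G_L*\chi_{\Om_i}(x)\geq-C\eps$ and $w(x)\leq C\eps$. Thus $\min w_i=w_i(x)-w(x)\geq-C\eps$.
\end{proof}

This proves Theorem~\ref{thm:main}(ii). The potential varies only by $O(\eps^3)$ across a droplet, and this controls its shape.

\begin{lemma}\label{lem:shape}
For $1\leq i\leq n$ we have $\cG(\Om_i)\geq f(m_i)$ and $\|\varphi_i\|_{C^2}\leq C\eps^3$.
\end{lemma}

\begin{proof}
We take $x_i=0$, drop the index from $r_i$ and $\varphi_i$, and put $B=B_r(0)$ and $\sigma=\chi_{\Om_i}-\chi_B$.

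\step{1} An estimate in $H^1$. Take $E_i=B$ in \eqref{eq:replace}. We have $\int\sigma=0$, and the gradients of $w_i$ and $g_L$ are $O(\eps^3)$ on the sets involved. Hence
\begin{equation}\label{eq:Ti}
0\leq T_i\leq f(m_i)-\cG(\Om_i)+C\eps^3\|\sigma\|_{L^1},\qquad\|\sigma\|_{L^1}\leq C\|\varphi\|_{L^2}.
\end{equation}
For a lower bound on $\cG(\Om_i)$ we follow Fuglede \cite{Fu}. The conditions on volume and barycenter give
\[
\int_{\Sp}\varphi=-(1+O(\delta))\int_{\Sp}\varphi^2,\qquad\Big|\int_{\Sp}\varphi\,\omega\Big|\leq C\int_{\Sp}\varphi^2 .
\]
Expanding in spherical harmonics, we obtain $\int\varphi^2\leq(\frac16+C\delta)\int|\nabla\varphi|^2$. The area formula gives
\[
P(\Om_i)-P(B)=r^2\int_{\Sp}\Big(\frac12|\nabla\varphi|^2-\varphi^2\Big)+O(\delta)\|\varphi\|_{H^1}^2 .
\]
The potential $\phi=\Gamma*\chi_B$ is radial and $C^{1,1}$, with radial derivative $-r/3$ on $\partial B$. Since $\cD_0(\sigma)\geq0$,
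\[
\cD_0(\Om_i)-\cD_0(B)\geq2\int\phi\,\sigma=-\Big(\frac{r^5}3+O(\delta)\Big)\int_{\Sp}\varphi^2 .
\]
Adding these and using $r^3<5.3$, we get for small $\delta$
\[
\cG(\Om_i)-f(m_i)\geq r^2\Big(\frac{6-r^3}{18}-C\delta\Big)\int_{\Sp}|\nabla\varphi|^2\geq c\|\varphi\|_{H^1}^2 .
\]
With \eqref{eq:Ti} this gives $\|\varphi\|_{H^1}\leq C\eps^3$.

\step{2} An estimate in $C^{2,\alpha}$, with $\alpha=\frac14$. The Euler--Lagrange equation states that $\kappa+u$ is constant on $\partial\Om$, where $\kappa$ is the sum of the principal curvatures. As $u\in C^1$, elliptic regularity gives $\varphi\in C^{2,\alpha}$. Let $Y(\omega)=r(1+\varphi(\omega))\omega$, and write
\[
u=(w_i+2g_L*\chi_{\Om_i})+2\phi+2\Gamma*\sigma .
\]
The first term has gradient $O(\eps^3)$ in $B_3$. The function $\phi\circ Y$ has Lipschitz constant at most $C\|\varphi\|_{C^1}$. For the last term, note that $\sigma$ is supported in a shell of width $C\|\varphi\|_{L^\infty}$, and that $|x-y|^{-1-\alpha}$ has bounded integrals over the spheres in that shell. So $\|\Gamma*\sigma\|_{C^{0,\alpha}}\leq C\|\varphi\|_{L^\infty}$.

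The curvature of a radial graph has the form
\[
r\,\kappa\circ Y=2-a^{jk}(\varphi,\nabla\varphi)\nabla^2_{jk}\varphi+h(\varphi,\nabla\varphi),
\]
where $a^{jk}$ and $h$ are smooth, $a^{jk}(0,0)$ is the inverse round metric, and $h(0,0)=0$. Therefore, for some constant $\lambda$,
\[
-a^{jk}\nabla^2_{jk}\varphi=\lambda+\psi,\qquad\|\psi\|_{C^{0,\alpha}}\leq C\big(\eps^3+\|\varphi\|_{C^{1,\alpha}}\big).
\]
Evaluating at a maximum and at a minimum of $\varphi$ shows that $|\lambda|\leq\|\psi\|_{L^\infty}$. The coefficients are uniformly elliptic and bounded in $C^{0,\alpha}$. Schauder's estimate gives $\|\varphi\|_{C^{2,\alpha}}\leq C(\eps^3+\|\varphi\|_{C^{1,\alpha}})$. By interpolation and Step 1,
\[
\|\varphi\|_{C^{2,\alpha}}\leq C\big(\eps^3+\|\varphi\|_{L^2}\big)\leq C\eps^3 .\qedhere
\]
\end{proof}

This proves Theorem~\ref{thm:main}(i). To determine the masses we exchange volume among at most $\ell$ droplets at a time, which keeps the errors independent of $n$.

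\begin{lemma}\label{lem:exchange}
Let $I\subset\{0,1,\dots,n\}$, and let $m_i'\in[0,16\pi]$ satisfy $\sum_Im_i'=\sum_Im_i$. Put $\tau=\sum_I(|m_i'-m_i|+\eps^3)$. Then
\[
\sum_If(m_i)\leq\sum_If(m_i')+C\eps(\tau+\tau^2).
\]
\end{lemma}

\begin{proof}
In \eqref{eq:replace}, let $E_i\subset B_3(x_i)$ be the ball of volume $m_i'$ centered at $x_i$. By Lemma~\ref{lem:shape}, $\sum\|\sigma_i\|_{L^1}\leq C\tau$. We have $|g_L|\leq C\eps$, and $|w_i|\leq C\eps$ on $B_3(x_i)$; for $i=0$ the latter follows from \eqref{eq:void} and \eqref{eq:harnack}. Since $\cG(\Om_i)\geq f(m_i)$,
\[
T_i\leq f(m_i')-f(m_i)+C\eps\|\sigma_i\|_{L^1}.
\]
The supports of the $\sigma_i$ are at mutual distances at least $c\ell$. Hence $|\cD(\sigma_i,\sigma_j)|\leq C\eps\|\sigma_i\|_{L^1}\|\sigma_j\|_{L^1}$ for $i\neq j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(iii)}]
We first compare two droplets, and then change the number of droplets by one.

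\step{1} If $n\geq2$, then all $m_i\geq3\pi$. Suppose this fails along a sequence with $\eps\to0$. Apply Lemma~\ref{lem:exchange} to a droplet of mass less than $3\pi$ and one other droplet. In the limit we obtain $s\in[c,3\pi]$ and $t\in[c,M_1]$ that minimize $f(s')+f(t')$ subject to $s'+t'=s+t$ and $s',t'\geq0$. So $f'(s)=f'(t)$ and $f''(s)+f''(t)\geq0$. In terms of the radius,
\[
f'=\frac2r+\frac{2r^2}3,\qquad2\pi f''=\frac2{3r}-\frac1{r^4}.
\]
If the two radii $r,r'$ differ, the first condition gives $rr'(r+r')=3$. Then
\[
2\pi\big(f''(s)+f''(t)\big)=-\big(r^{-2}-r'^{-2}\big)^2<0,
\]
which is impossible. Hence $s=t$ and $2f(s)\leq f(2s)$. By \eqref{eq:threshold}, $2s\geq M_1>7\pi$, a contradiction. In particular $n\in\cN(M)$.

\step{2} The masses are almost equal. On $[3\pi,8\pi]$ we have $f''\geq c$. Lemma~\ref{lem:exchange} with $m_i'=m_j'=(m_i+m_j)/2$ gives
\[
c|m_i-m_j|^2\leq C\eps\big(|m_i-m_j|+\eps^3\big).
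\]
Thus $|m_i-m_j|\leq C\eps$, and $|m_i-M/n|\leq C\eps$.

\step{3} The number of droplets. Let $k=\min\{n,\lfloor\ell\rfloor\}$ and $S=m_1+\dots+m_k$. Redistribute $S$ equally among $k+1$ balls, using the site $z$, or among $k-1$ balls if $k\geq2$. By Step 2, $\tau\leq C$ in both cases. Jensen's inequality and Lemma~\ref{lem:exchange} give
\[
kf(S/k)\leq(k\pm1)f\big(S/(k\pm1)\big)+C\eps .
\]
Since $S\geq ck$, the factors $\beta_k(S)$ and, for $k\geq2$, $\beta_{k-1}(S)$ are at least $c/k$. By \eqref{eq:threshold},
\[
M_{k-1}-Ck\eps\leq S\leq M_k+Ck\eps .
\]
If $k=n$, this is the claim. Otherwise $k=\lfloor\ell\rfloor$, and we obtain $S/k=5\pi+O(\eps)$. Step 2 then gives $|M-5\pi n|\leq CM\eps$, and the claim follows from $M_{n-1}<5\pi n<M_n$.

In both cases $|M-5\pi n|\leq5\pi+CM\eps$, which gives the last assertion of (iii).
\end{proof}

\section{Proof of the lower and upper bounds}\label{sec:bounds}

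In the dilated variables,
\[
\sH(\mathbf m,\mathbf y)=\sum_i\big[f(m_i)+g_L(0)m_i^2+m_iV(y_i)\big]+\sum_{i\neq j}m_im_jG_L(y_i-y_j).
\]
Let $E$ be a union of balls with disjoint closures, centers $y_i$, and volumes $m_i\leq8\pi$ adding up to $M$. We have $\Delta G_L=L^{-3}$ away from $0$, $\Delta g_L=L^{-3}$, and $|\Delta V|\leq3\eps^3$. The mean value property therefore gives
\begin{equation}\label{eq:balls}
|J(E)-\sH(\mathbf m,\mathbf y)|\leq C(M^2L^{-3}+M\eps^3)\leq CM\eps^3 .
\end{equation}
The upper bound follows quickly.

\begin{lemma}\label{lem:upper}
For every $k\in\cN(M)$ we have $J(\Om)\leq\sh_k+CM\eps^3$.
\end{lemma}

\begin{proof}
Let $\mathbf y$ attain $\sh_k$, and let $m=M/k$. If $k\geq2$, then $y_i$ is a zero of $u_\mu$ for $\mu=m\sum_{j\neq i}\delta_{y_j}$. By \eqref{eq:mean2}, $\mu(B_{\ell/4}(y_i))\leq\pi/8<m$. So the points are at least $\ell/4$ apart. The balls of volume $m$ centered at them form a competitor, and \eqref{eq:balls} applies.
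\end{proof}

\begin{lemma}\label{lem:lower}
We have $|J(\Om)-\sH(\mathbf m,\mathbf x)|\leq CM\eps^3$ and $\sH(\mathbf m,\mathbf x)\geq\sh_n-CM\eps^2$.
\end{lemma}

\begin{proof}
We pass from droplets to balls, and then from unequal charges to equal ones.

\step{1} Reduction to balls. Replace every $\Om_i$ by $E_i=B_{r_i}(x_i)$. By Lemma~\ref{lem:shape} and \eqref{eq:Ti}, $\|\sigma_i\|_{L^1}\leq C\eps^3$ and $T_i\leq C\eps^6$. Each $\sigma_i$ has zero integral and zero first moment. Taylor's formula in both variables and \eqref{eq:green} give
\[
|\cD(\sigma_i,\sigma_j)|\leq C\eps^6|x_i-x_j|^{-5}.
\]
By Lemma~\ref{lem:sep}, $\sum_{j\neq i}|x_i-x_j|^{-5}\leq C$. Hence \eqref{eq:replace} gives $0\leq J(E)-J(\Om)\leq CM\eps^6$, and the first assertion follows from \eqref{eq:balls}. The second is trivial if $n=1$, so assume $n\geq2$.

\step{2} A nonnegative kernel. Fix $C_0$ so that $K=G_L+C_0/L\geq0$ and $g_L(0)+C_0/L\geq0$. For charges $s_\alpha\geq0$ at distinct sites $y_\alpha$, put
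\[
\Phi=\sum_{\alpha\neq\beta}s_\alpha s_\beta K(y_\alpha-y_\beta)+\sum_\alpha s_\alpha V(y_\alpha).
\]
For configurations of total mass $M$,
\[
\sH(\mathbf m,\mathbf y)=\Phi(\mathbf m,\mathbf y)-\frac{C_0M^2}L+\sum_i\Big[f(m_i)+\Big(g_L(0)+\frac{C_0}L\Big)m_i^2\Big].
\]
The bracket is convex on $[3\pi,8\pi]$, so the last sum does not increase when each $m_i$ is replaced by $\bar m=M/n$. It thus suffices to find $n$ charges $\bar m$, at distinct sites, with $\Phi\leq\Phi(\mathbf m,\mathbf x)+Cn\eps^2$.

\step{3} Splitting off the excess. Take in turn each $i$ with $m_i>\bar m$. Leave the charge $\bar m$ at $x_i$, and move the excess $m_i-\bar m\leq C\eps$ to $x_i+a\omega$, where $\omega\in\Sp$. All other charges lie outside $B_{7a}(x_i)$. So the function
\[
W=V+2\sum_{\text{other charges}}s_\beta K(\cdot-y_\beta)
\]
satisfies $|\Delta W|\leq3\eps^3$ in that ball. The change in $\Phi$ is
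\[
(m_i-\bar m)\big[2\bar mK(a\omega)+W(x_i+a\omega)-W(x_i)\big].
\]
The average of the bracket over $\omega$ is at most $C/a+\frac12\eps^3a^2\leq C\eps$. For a suitable $\omega$, therefore, $\Phi$ increases by at most $C\eps^2$. At the end, all charges lie in $[0,\bar m]$, their sum is $n\bar m$, and $\Phi$ has increased by at most $Cn\eps^2$.

\step{4} Rounding. Suppose that two charges $s_\alpha,s_\beta$ lie in $(0,\bar m)$, and replace them by $s_\alpha+t$ and $s_\beta-t$. Then $\Phi$ is a polynomial in $t$ of degree at most two, and the coefficient of $t^2$ is $-2K(y_\alpha-y_\beta)\leq0$. Consider the interval of $t$ on which both charges stay in $[0,\bar m]$. By concavity, $\Phi$ is smallest at an endpoint, where one of the two charges equals $0$ or $\bar m$.

Repeating this finitely many times, we reach a configuration with no larger $\Phi$ and at most one charge in $(0,\bar m)$. Since the sum is $n\bar m$, there is no such charge, and exactly $n$ charges equal $\bar m$.
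\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Parts (i)--(iii) were proved in Section~\ref{sec:reg}, and (iv) follows from Lemmas~\ref{lem:upper} and~\ref{lem:lower}. It remains to prove (v).

Let $\nu$ now denote the dilated equilibrium measure. By Frostman's conditions and the continuity principle, $u_\nu$ is continuous and vanishes on $\supp\nu$; the proofs in \cite{La} apply because $G_L-\Gamma$ is smooth near the origin. Put
\[
\xi=\chi_{B_a}/|B_a|,\qquad\tilde\nu=\xi*\chi_\Om,\qquad\tilde u=\xi*u+V-\xi*V .
\]
Then $\tilde u$ differs from $V+2G_L*\tilde\nu$ by a constant. Since $u\geq0$ and $|V-\xi*V|\leq C\eps^3a^2$, we have $\tilde u\geq-C\eps$ everywhere. The support of $\tilde\nu$ lies in $\bigcup_iB_{2a}(x_i)$. On $B_{2a}(x_i)$, Lemma~\ref{lem:sep} and the bound $\xi*G_L\leq C/a$ give
\[
\xi*u=\xi*w_i+2\,\xi*G_L*\chi_{\Om_i}\leq C\eps .
\]
Thus $\tilde u\leq C\eps$ on $\supp\tilde\nu$.

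The continuous function $\psi=\tilde u-u_\nu$ solves $-\Delta\psi=2(\tilde\nu-\nu)$. It is subharmonic off $\supp\tilde\nu$, so it attains its maximum on $\supp\tilde\nu$, where $\psi\leq\tilde u\leq C\eps$. It is superharmonic off $\supp\nu$, so it attains its minimum on $\supp\nu$, where $\psi=\tilde u\geq-C\eps$. Hence $|\psi|\leq C\eps$.

Let $\zeta$ be supported in a ball of radius $R\geq\ell$. Then
\[
\Big|\int\zeta\,d(\tilde\nu-\nu)\Big|=\frac12\Big|\int\psi\,\Delta\zeta\Big|\leq C\eps R^3\|\Delta\zeta\|_{L^\infty}.
\]
By Lemma~\ref{lem:sep}, the concentric ball of radius $R+a$ meets at most $C(R/\ell)^3$ droplets. Therefore
\[
\Big|\int_\Om\zeta-\int\zeta\,d\tilde\nu\Big|=\Big|\int_\Om(\zeta-\xi*\zeta)\Big|\leq Ca^2\|\Delta\zeta\|_{L^\infty}\Big(\frac R\ell\Big)^3\leq C\eps R^3\|\Delta\zeta\|_{L^\infty}.
\]
Adding the two estimates and undoing the dilation gives (v).
\end{proof}

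\section{Confinement densities with a nondegenerate maximum}\label{sec:conf}

We return to the unit torus. Constants may now depend on $\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:confined}]
Hypothesis (H) gives regularity only near the origin, so we begin by localizing.

\step{1} Proof of (a). Let $\rho$ be $C^2$ on $B_{2r}$, and let $\xi\in C_c^\infty(B_{2r};[0,1])$ equal $1$ on $B_r$. Put
\[
\tilde\rho=\xi\rho+(1-\xi)\max_{\T^3\setminus B_r}\rho .
\]
Then $\tilde\rho\in C^2(\T^3)$, $\tilde\rho\geq\rho$, $\tilde\rho=\rho$ on $B_r$, and $\tilde\rho(0)-\tilde\rho(x)\geq c|x|^2$. For $M\leq1/\eta$, the parameter \eqref{eq:eps} associated with $\tilde\rho$ is comparable to $\eta^{2/3}$. So Theorem~\ref{thm:main} applies to $\tilde\rho$.

For the problem with $\tilde\rho$, let $x$ be a barycenter of a droplet, a point of a configuration attaining $\sh_k$, or a point of $\supp\nu$. In each case there is a measure $\mu\geq0$ of mass at most $M$ such that
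\[
W(x)\leq\min W+C\eta^2,\qquad W=2\eta\,G*\mu-\tilde\rho .
\]
This follows from Lemma~\ref{lem:sep}, from minimality, and from Frostman's conditions, respectively. Let $s=(M\eta)^{1/3}\leq\frac14$, and bound $\min W$ by the average of $W$ over $B_s(0)$. Since $G\geq-C$, we get
\[
-CM\eta-\tilde\rho(x)\leq\frac{CM\eta}s-\tilde\rho(0)+Cs^2+C\eta^2 .
\]
Hence $\tilde\rho(0)-\tilde\rho(x)\leq Cs^2$, and $|x|\leq Cs$.

If $M\eta$ is small enough, the minimizers of all three problems for $\tilde\rho$ are thus supported in $B_r$. As $\rho\leq\tilde\rho$ with equality in $B_r$, each problem has the same minimum and the same minimizers for $\rho$ as for $\tilde\rho$. This proves (a).

\step{2} The number of droplets. Let $M$ be fixed, or let $M=M_n+t\eta^{2/3}$, and denote its limit by $M_\infty$. By (iii), for small $\eta$ the number of droplets is an integer $k$ with $M_{k-1}\leq M_\infty\leq M_k$. Every such $k$ belongs to $\cN(M)$ for small $\eta$, because $M_k<8\pi k$ and, for $k\geq2$, $M_{k-1}>3\pi k$.

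Uniformly for bounded $\mathbf p$ and equal masses, Taylor expansion of $\rho$ and $g$ gives
\begin{equation}\label{eq:taylor}
\sH(\mathbf m,\eta^{1/3}\mathbf p)=kf(M/k)-M\rho(0)+\eta^{2/3}\F_k(\mathbf p)+o(\eta^{2/3}).
\end{equation}
By Step 1, the configurations attaining $\sh_k$ correspond to bounded $\mathbf p$. Therefore
\begin{equation}\label{eq:hk}
\sh_k=kf(M/k)-M\rho(0)+\eta^{2/3}F_k(M)+o(\eta^{2/3}).
\end{equation}
If $\rho$ is $C^4$ near $0$ and $\nabla^3\rho(0)=0$, both remainders equal $\eta g(0)M^2+O(\eta^{4/3})$. By (iv), the actual number of droplets minimizes $\sh_k$ up to $O(\eta^{4/3})$, and $\min\E_\eta$ equals this value up to $O(\eta^{4/3})$.

If $M_\infty$ is not a threshold, there is only one candidate for $k$. If $M=M_n+t\eta^{2/3}$, the candidates are $n$ and $n+1$. Scaling gives $F_k(M)=M^{5/3}F_k(1)$, so \eqref{eq:threshold} and \eqref{eq:hk} yield
\[
\sh_{n+1}-\sh_n=\eta^{2/3}\big(\beta_n(M_n)(t_n-t)+o(1)\big).
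\]
To see that $t_n>0$, write
\[
\F_k(\mathbf p)=M\operatorname*{avg}_iq(p_i)+M^2\,\frac{k-1}k\operatorname*{avg}_{i\neq j}\Gamma(p_i-p_j).
\]
Delete a uniformly chosen point from a minimizer of $\F_{n+1}$. For $n\geq2$, the expectations of both averages are unchanged, while the factor $(k-1)/k$ strictly decreases. So $F_n<F_{n+1}$. For $n=1$ we have $F_1=0<F_2$. This proves (c). The case $t=0$ completes the determination of the number of droplets and of the energy in (b).

\step{3} The positions. Let $M$ be fixed. By (a), the points $p_i=\eta^{-1/3}x_i$ are bounded and uniformly separated, and $m_i=M/n+O(\eta^{2/3})$. Since $\sum m_i=M$, we have $\sum f(m_i)=nf(M/n)+O(\eta^{4/3})$. So \eqref{eq:taylor} also holds with the actual masses. Comparing it with \eqref{eq:hk} by means of (iv) gives $\F_n(\mathbf p)\to F_n(M)$. Every limit point of $\mathbf p$ therefore minimizes $\F_n$.

If $n=1$, translating the droplet shows that $\int_A\nabla\rho=0$. Here $A\subset B_{2\eta}(x_1)$ has barycenter $x_1\to0$. Expanding $\nabla\rho$ at $0$, we obtain $|\nabla^2\rho(0)x_1|=o(|x_1|+\eta)$, and hence $x_1=o(\eta)$. If $\rho$ is $C^3$ near $0$, the right side is $O(|x_1|^2+\eta^2)$, so $x_1=O(\eta^2)$.
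\end{proof}

\begin{remark}\label{rem:sharp}
For fixed $M>M_1$, all distances between droplets are at most $C\eta^{1/3}$. So the order in (ii) is optimal.

For fixed $M\leq M_1$, suppose that $\|\varphi_1\|_{C^2}=o(\eta^2)$ along a sequence. In the Euler--Lagrange equation of Lemma~\ref{lem:shape}, the curvature and the self-potential then have oscillation $o(\eta^2)$ on $\partial\Om_1$. On the other hand, $V$ equals a constant plus $\eta^2q(r_1\omega)+o(\eta^2)$ there. This forces $q$ to be radial. So the order in (i) is attained whenever $q$ is not radial.
\end{remark}

\section{Appendix}

\subsection*{Nuclear matter at low density}
For $\rho=0$, the functional $J$ describes nuclei in a uniform background of electrons. In the normalization of \cite{FLS}, the energy per unit volume at volume fraction $\vartheta$ is
\[
e(\vartheta)=\lim_{L\to\infty}L^{-3}\min_{\Om\subset\T_L,\ |\Om|=\vartheta L^3}\big\{P(\Om)+2\pi\,\cD(\Om)\big\}.
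\]
The limit exists and agrees with the thermodynamic limit in bounded containers; see \cite{ACO} and \cite[Section 1.1]{FLS}. A dilation by $(2\pi)^{1/3}$ shows that
\begin{equation}\label{eq:e}
e(\vartheta)=(2\pi)^{1/3}\,\vartheta\,\lim_{\eta\to0}\frac{\min\E_\eta}M,\qquad\text{where }\rho=0,\quad M=\vartheta\eta^{-3}.
\end{equation}
The Jellium energy can also be computed with periodic boundary conditions \cite[Section V]{LLS}:
\begin{equation}\label{eq:jel}
\lim_{k\to\infty}k^{-4/3}\min_{\mathbf y\in(\T^3)^k}\sum_{i\neq j}G(y_i-y_j)=\frac{\eJ}{2\pi}.
\end{equation}
It is known that $-1.451<\eJ<-1.444$; see \cite{FLS}.

\begin{proof}[Proof of Corollary~\ref{cor:FLS}]
Fix a small $\vartheta$, and let $\eta\to0$ with $M=\vartheta\eta^{-3}$ and $\rho=0$. Then $\eps^3\to\vartheta$, so Theorem~\ref{thm:main} applies with $\uM=1$. Put
\[
t=5\,\eJ\Big(\frac\vartheta{36\pi}\Big)^{1/3}.
\]
For $k\in\cN(M)$ and $m=M/k$, formula \eqref{eq:jel} gives, uniformly in $k$,
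\[
\frac{\sh_k}M=\frac{f(m)}m+\frac{\eJ}{2\pi}m^{2/3}\vartheta^{1/3}+o(1)=(36\pi)^{1/3}\Big(m^{-1/3}+\frac{1+t}{10\pi}m^{2/3}\Big)+o(1).
\]
The admissible values of $m$ become dense in $[3\pi,8\pi]$. The last expression is smallest at $m=5\pi/(1+t)$, where it equals $\frac32(36/5)^{1/3}(1+t)^{1/3}$. By Theorem~\ref{thm:main}(iv) and \eqref{eq:e},
\[
-C\vartheta^{5/3}\leq e(\vartheta)-3\Big(\frac{9\pi}5\Big)^{1/3}\vartheta\,(1+t)^{1/3}\leq C\vartheta^2 .
\]
Now $(1+t)^{1/3}=1+\frac t3-\frac{t^2}9+O(|t|^3)$, and $(9\pi/5)^{1/3}t=(5/2)^{2/3}\eJ\,\vartheta^{1/3}$. Since $\eJ\neq0$, the quadratic term contributes a negative multiple of $\vartheta^{5/3}$, and the corollary follows.
\end{proof}

\end{document}
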